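# Ground States of Spin-3 Bose-Einstein Condensates from a Hidden SO(5) Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the zero-field mean-field phase diagram of a spin-3 Bose-Einstein condensate for all interactions with negative spin-quintet coupling. No symmetry of the order parameter is assumed. The proof rests on the observation that the energy is the restriction of an $SO(5)$-invariant function of a complex bivector. We establish that the B, C, G, and H phases are global minima, derive the B–C boundary exactly, and explain the degeneracy of the H and I states. The B–C and G–H boundaries carry continua of ground states, and on the latter there are ground states with no rotational symmetry.

## I. Introduction

The mean-field ground state of a spinor Bose-Einstein condensate (BEC) minimizes a quartic function of a normalized spinor. For spins 1 and 2 the minimum follows from elementary bounds on the magnetization and the singlet amplitude [1,2]. For spin 3 a third invariant enters, and many phases compete. Their phase diagram was mapped out in Refs. [3–6] with the help of numerical minimization. Barnett, Turner, and Demler [5] also noticed that the H state is degenerate with a state of different symmetry, now called I.

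Kawaguchi and Ueda [7] used Michel's theorem [8] to enumerate the stationary states that keep a rotational symmetry. They found the J phase and obtained closed forms for every phase except C. An enumeration of this kind cannot exclude a lower state without symmetry, and this possibility was checked numerically. The C phase and the B–C boundary were also determined numerically.

In this paper we solve the minimization problem for negative spin-quintet coupling. This half of the parameter space contains the B, C, G, H, and I phases, as well as the candidate ground states of $^{52}$Cr [5]. We represent a spin-3 state as a bivector in five dimensions, using the standard decomposition of $\mathfrak{so}(5)$ into spins 1 and 3 (see, e.g., Ref. [9]). Enlarged $SO(5)$ symmetries are known for spin-3/2 fermions [10] and for the spin-2 nematic phase [11], and spin-3 BECs have been studied through $SO(7)\supset G_2$ [12]. The $SO(5)$ used here does not preserve the spin-3 space. To our knowledge, it has not been applied to this problem.

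The paper is arranged as follows. Section II states the results, and Sec. III introduces the hidden symmetry. Sections IV and V treat ferromagnetic and antiferromagnetic spin exchange, respectively. Section VI concludes. The Appendix contains the analysis of stationary states needed in Sec. V.

## II. Mean-Field Energy and Main Results

### A. Mean-field energy

In the notation of Refs. [3,7], the spin-dependent energy of a normalized spinor $\zeta=(\zeta_3,\dots,\zeta_{-3})$ is

$$\tilde{\mathcal E}=c_\gamma|\mathbf f|^2+c_\alpha|B_{00}|^2+c_\beta\sum_M|B_{2M}|^2 .$$

Here $\mathbf f$ is the magnetization, and $B_{SM}=\sqrt7\sum\langle SM|3m,3m'\rangle\zeta_m\zeta_{m'}$ are the pair amplitudes. Let $\mathcal N_{ij}=\mathrm{Re}\langle F_iF_j\rangle$ be the nematic tensor, and define

$$m=|\mathbf f|^2,\quad s=|B_{00}|^2,\quad w=\tfrac{12}{25}\sum_M|B_{2M}|^2,\quad n=\tfrac{2}{75}(\mathrm{Tr}\,\mathcal N^2-48).$$

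The identity between these invariants given in Sec. III A of Ref. [7] reads

$$m=5(n-w)+4(1-s).\tag{1}$$

We assume $c_\beta<0$ throughout and put $\alpha=c_\alpha/|c_\beta|$ and $\gamma=c_\gamma/|c_\beta|$. A ground state minimizes

$$\varepsilon\equiv\frac{\tilde{\mathcal E}}{|c_\beta|}+\frac{25}{12}=\frac{25}{12}(1-w)+\gamma m+\alpha s .\tag{2}$$

By Eq. (1), $\varepsilon=\frac{25}{12}(1-\mathcal F)+4\gamma$, where

$$\mathcal F=(1-k)w+kn-as,\qquad k=-\tfrac{12}{5}\gamma,\quad a=\tfrac{12}{25}(\alpha-4\gamma).\tag{3}$$

### B. Phase diagram

Define

$$\alpha_{GH}=-\frac{\gamma(5+24\gamma)}{5+24\gamma+36\gamma^2},\qquad \alpha_{BC}=\frac{3\gamma}{2+3\gamma}.$$

**Theorem 1 (phase diagram).** The minimum of $\varepsilon$ over all normalized spinors is as follows.

| Phase | Region | Minimum of $\varepsilon$ |
|---|---|---|
| A | $\alpha\le\min(0,\ \frac32\gamma,\ \frac{25}{12}+9\gamma)$ | $\alpha$ |
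| FF | $\gamma\le-\frac5{18}$, $\alpha\ge\frac{25}{12}+9\gamma$ | $\frac{25}{12}+9\gamma$ |
| G | $-\frac5{18}<\gamma<0$, $\frac32\gamma\le\alpha\le\alpha_{GH}$ | $\alpha-\frac{(2\alpha-3\gamma)^2}{4(\alpha-4\gamma-3\gamma^2)}$ |
| H | $-\frac5{18}<\gamma\le0$, $\alpha\ge\alpha_{GH}$ | $\frac{\gamma}{4(1+3\gamma)}$ |
| B | $\gamma>0$, $0<\alpha\le\alpha_{BC}$ | $\frac{\alpha}{12\alpha+16}$ |
| C | $\gamma>0$, $\alpha>\alpha_{BC}$ | minimum over real $(\zeta_3,0,\zeta_1,0,\zeta_{-1},0,\zeta_{-3})$ |

For $0<\alpha<\alpha_{BC}$ and $\gamma>0$, the ground state is unique up to rotations, gauge transformations, and time reversal. In region C, every ground state can be brought to the stated real form by a rotation and a gauge transformation, and it has $\mathbf f\neq0$.

The closed-form energies agree with those of the candidate states in Ref. [7], and $\alpha_{BC}$ agrees with the numerically obtained boundary. The theorem adds that no state lies lower.

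**Theorem 2 (degeneracies).**

1. For $-\frac5{18}<\gamma<0$ and $\alpha>\alpha_{GH}$, all ground states lie on one orbit of the hidden group $SO(5)\times U(1)$. For $\gamma\ge-\frac16$ this orbit contains both H and I.
2. For $-\frac5{18}<\gamma<0$ and $\alpha=\alpha_{GH}$, there are ground states that no nontrivial rotation leaves invariant, even up to a phase.
3. For $\gamma>0$ and $\alpha=\alpha_{BC}$, a continuous family of inequivalent ground states joins B to a real spinor of the form C.

## III. Hidden SO(5) Symmetry

### A. Spinors as bivectors

We identify spinors isometrically with traceless symmetric tensors $\zeta_{ijk}$, so that time reversal is complex conjugation. We write $\zeta=\zeta'+i\zeta''$ with real $\zeta'$ and $\zeta''$. The real rotation generator $L_i$ acts as the matrix $(X_i)_{jk}=-\epsilon_{ijk}$ on each index.

Let $M(u,v)_{ij}=u_{ikl}v_{jkl}$, and let $M_0$ be its symmetric traceless part. Spins 0 and 2 each occur once in the symmetric square of spin 3, so Schur's lemma gives

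$$s=|\zeta_{ijk}\zeta_{ijk}|^2,\qquad w=6|M_0(\zeta,\zeta)|^2,\qquad \mathcal N=4-15M_0(\zeta,\bar\zeta),\qquad n=6|M_0(\zeta,\bar\zeta)|^2.\tag{4}$$

The constants are fixed by the A state $(|3\rangle+|{-3}\rangle)/\sqrt2$. It has $s=w=1$, $M=\mathrm{diag}(\frac12,\frac12,0)$, and $\mathcal N=\mathrm{diag}(\frac32,\frac32,9)$.

Now let $\mathbb R^5$ carry spin 2. Then $\Lambda^2\mathbb R^5=\mathfrak{so}(5)$ is the sum of spin 1 and spin 3, so a spinor is a complex bivector with vanishing spin-1 part. For bivectors $u,v$, define the vector $\mathrm{Pf}(u,v)=*(u\wedge v)$. On spin 3 this map is a multiple of $M_0$, again by Schur's lemma.

The A state is a combination of $F_+^3$ and $F_-^3$ acting on spin 2. It has two rotation planes of equal weight, so $|\mathrm{Pf}|=1$ for it. With a suitable orientation we therefore have $\mathrm{Pf}=\sqrt6M_0$ on spin 3.

For an arbitrary complex bivector $Z$, we set

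$$W=\mathrm{Pf}(Z,Z),\quad Q=\mathrm{Pf}(Z,\bar Z),\quad w=|W|^2,\quad n=|Q|^2,\quad s=|Z\cdot Z|^2 .$$

This extends $\mathcal F$ to an $SO(5)\times U(1)$-invariant quartic function on $\Lambda^2\mathbb C^5$.

### B. Normal form

Let $Z=u+iv$, and put $P=\mathrm{Pf}(u,u)$, $R=\mathrm{Pf}(v,v)$, and $S=\mathrm{Pf}(u,v)$. Then $Q=P+R$ and $W=P-R+2iS$. A bivector, regarded as an antisymmetric matrix, annihilates its own Pfaffian vector. Applying this to all combinations of $u$ and $v$ gives

$$uP=vR=0,\qquad uR=-2vS,\qquad vP=-2uS.\tag{5}$$

**Lemma 1 (normal form).** For every $Z$ there are orthonormal real vectors $e_1,e_2$, with orthogonal complement $\Sigma\cong\mathbb R^3$, such that

$$Z=e_+\wedge U+e_-\wedge V+z_0\,e_1\wedge e_2,\qquad e_\pm=(e_1\pm ie_2)/\sqrt2,$$

where $U,V\in\Sigma\otimes\mathbb C$ and $z_0\in\mathbb C$.

*Proof.* By Eq. (5) and antisymmetry, the forms $u$ and $v$ vanish on the span of $P,R,S$. If these three vectors are independent, we take $\Sigma$ to be their span. Independence holds for the example with $U$ null and $V$ real and orthogonal to $U$, so it holds on a dense set. Compactness of the Grassmannian gives the general case. ∎

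In this form $Z\cdot Z=2U\cdot V+z_0^2$. Up to a common sign, $W=2iU\times V$ and $Q=iU\times\bar U-iV\times\bar V$. In particular, $w\le|Z|^4$. For $z_0=0$, with $X=|U|^2$ and $Y=|V|^2$, we obtain

$$\begin{aligned}\mathcal F={}&4(1-k)XY+k\left(X^2+Y^2-|U\cdot U|^2-|V\cdot V|^2\right)\\&-(4-2k)|U\cdot\bar V|^2-(4a-2k)|U\cdot V|^2 .\end{aligned}\tag{6}$$

The phases of $U$ and $V$ can be changed independently by $SO(5)\times U(1)$. The real and imaginary parts of $U$ and $V$ are four vectors in $\mathbb R^3$ and hence are linearly dependent. We can therefore choose the phases so that

$$U=x\,\mathbf e+iU',\qquad V=y\,\mathbf e+iV',\tag{7}$$

with a real unit vector $\mathbf e$, real numbers $x,y$, and real vectors $U',V'$.

Put $x_1=x^2$, $x_2=|U'|^2$, $y_1=y^2$, and $y_2=|V'|^2$. Suppose that $1+a-k>0$. If the four scalar products in Eq. (6) are real and

$$U'\cdot V'=\lambda xy,\qquad\lambda=\frac{a-1}{1+a-k},\tag{8}$$

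then $\mathcal F$ equals

$$\Phi=4(1-k)XY+4k(x_1x_2+y_1y_2)-hx_1y_1,\qquad h=\frac{4(2-k)(2a-k)}{1+a-k}.\tag{9}$$

If $0<k<2$ and $a\ge k/2$, then $\mathcal F\le\Phi$ without these assumptions. Indeed, dropping the imaginary parts in Eq. (6) can only increase $\mathcal F$, and Eq. (8) maximizes the rest over $U'\cdot V'$.

### C. Orbits through a spinor

A *relation* for $\zeta$ is a nonzero pair of real three-vectors $(\mathbf a,\mathbf b)$ such that

$$(\mathbf a\cdot\mathbf L)\zeta'+(\mathbf b\cdot\mathbf L)\zeta''=0 .\tag{10}$$

**Lemma 2.**

1. If $\zeta$ has no relation, the $SO(5)$ images of any neighborhood of $\zeta$ among unit spinors cover a neighborhood of $\zeta$ among unit bivectors.
2. Let $\zeta$ be a stationary state, and let $\xi=\mathbf a+i\mathbf b$ be the spin-1 part of the gradient of $\mathcal F$ at $\zeta$. Then Eq. (10) holds.

*Proof.* Consider the map that sends $X\in\mathfrak{so}(5)$ to the spin-1 part of $[X,\zeta]$. Up to a constant, its adjoint sends $(\mathbf a,\mathbf b)$ to the left-hand side of Eq. (10). If there is no relation, the map is onto, and the submersion theorem gives part 1. At a stationary state the gradient is $\xi$ plus a real multiple of $\zeta$. Invariance makes it orthogonal to every $[X,\zeta]$, which gives part 2. ∎

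## IV. Ground States for $\gamma\le0$

The A state has $\varepsilon=\alpha$. It is a ground state for $\gamma\ge0$ and $\alpha\le0$, because $w\le1$ and $s\le1$. For $\gamma=0$ and $\alpha\ge0$ we have $\varepsilon\ge0$, and the H state given below attains this value. In the rest of this section $k>0$. We bound $\mathcal F$ over all unit bivectors and then exhibit spinors that attain the bound.

### A. Upper bound

Let $0<k\le\frac23$, that is, $-\frac5{18}\le\gamma<0$. Put $h_c=4k(2-3k)/(1-k)$. The function $h$ increases with $a$. It vanishes at $\alpha=\frac32\gamma$, where $a=k/2$, and it equals $h_c$ at $\alpha=\alpha_{GH}$. We first treat this interval, on which $a\le k$ because $\alpha_{GH}\le|\gamma|$.

Let $\mathcal F_*$ be the maximum of $\mathcal F$ over unit bivectors. The FF state $|3\rangle$ shows that $\mathcal F_*\ge k\ge a$. Remove the $z_0$ term from a maximizer, and let $N=1-|z_0|^2$ be the remaining squared norm. Neither $w$ nor $n$ changes, so

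$$\mathcal F_*\le\mathcal F_*N^2+2aN|z_0|^2\le\mathcal F_*(1-|z_0|^4).$$

Hence $z_0=0$ and $\mathcal F_*\le\Phi$.

Write $x_i=A_i+D_i$ and $y_i=A_i-D_i$, so that $A_1+A_2=\frac12$. Completing squares gives

$$\Phi=\mathcal F_G-(8k+h)(A_1-A_*)^2-4(1-k)\Big(D_2+\frac{1-2k}{1-k}D_1\Big)^2-(h_c-h)D_1^2,\tag{11}$$

where

$$A_*=\frac{2k}{8k+h},\qquad\mathcal F_G=1-k+\frac{4k^2}{8k+h}.$$

Thus $\mathcal F\le\mathcal F_G$. By Eq. (3), this says that $\varepsilon$ is at least the G entry of Theorem 1.

At $h=h_c$ the bound is $4(1-k)^2/(4-5k)$, which gives the H entry. It persists for larger $\alpha$ because $s\ge0$. At $h=0$ the bound is $1-a$, which gives $\varepsilon\ge\alpha$. It persists for smaller $\alpha$ because $s\le1$.

Now let $k\ge\frac23$. The case $k=\frac23$, $a=\frac13$ above gives $w+2n-s\le2$. Choose the phase of $Z$ so that $u\perp v$. Then

$$n-w=4(P\cdot R-|S|^2)\le4|u|^2|v|^2=1-s.$$

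Combining the two inequalities gives $\mathcal F\le k$ on the line $a=1-k$, which is $\alpha=\frac{25}{12}+9\gamma$. The bounds $0\le s\le1$ then give the FF and A entries on the two sides of this line.

### B. States attaining the bound

The states A and FF have the listed energies. The H and I states [7] are

$$\sqrt{\tfrac{2+f}{5}}\,|3\rangle+\sqrt{\tfrac{3-f}{5}}\,|{-2}\rangle,\qquad\sqrt{\tfrac{1-f}{3}}\,|2\rangle+\sqrt{\tfrac{2+f}{3}}\,|{-1}\rangle .$$

Both have $\varepsilon=\gamma f^2+\frac13(f-\frac12)^2$, which gives the H entry at $f=1/(2+6\gamma)$. This value is admissible for H when $\gamma\ge-\frac5{18}$, and for I when $\gamma\ge-\frac16$.

The G state is $(0,a_+,0,\sqrt\eta,0,a_-,0)$ with real $a_\pm$. The quantity $b=\eta+2a_+a_-$ can take any value in $[2\eta-1,1]$, and

$$\varepsilon=\tfrac{16}3\left(\eta-\tfrac58\right)^2+4\gamma(1-b)(1+b-2\eta)+\alpha b^2 .$$

The G entry is obtained at

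$$1-b=\frac{2\alpha-3\gamma}{2(\alpha-4\gamma-3\gamma^2)},\qquad\eta=\tfrac58+\tfrac34\gamma(1-b).$$

Since $\frac32\gamma\le\alpha\le|\gamma|$, we have $0\le1-b\le\frac35$ and $\frac12\le\eta\le\frac58$. These values are admissible. This proves Theorem 1 for $\gamma\le0$.

### C. Degeneracies

For $\alpha>\alpha_{GH}$, a ground state has $s=0$ and also maximizes $\mathcal F$ at $h=h_c$. The scalar products in Eq. (6) are then real, and Eq. (8) holds. Since $\lambda\ne1$, the condition $s=4(1-\lambda)^2x_1y_1=0$ lets us take $y_1=0$, after exchanging $U$ and $V$ if necessary. Equation (11) gives

$$x_1=x_2=\frac{1-k}{4-5k},\qquad y_2=\frac{2-3k}{4-5k}.$$

So $U$ is null, $V$ is real up to a phase and orthogonal to $U$, and both norms are fixed. These data determine one orbit, which proves part 1 of Theorem 2.

For $\alpha=\alpha_{GH}$, the coefficient of $D_1^2$ in Eq. (11) vanishes. We can therefore increase $y_1$ slightly from zero while keeping both squares zero, $U'$ and $V'$ orthogonal to $\mathbf e$, and Eq. (8) valid. This gives maximizing bivectors with $s>0$ arbitrarily close to H.

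Next we show that H has no relation. This is equivalent to the independence of the six vectors $F_i\zeta$ and $F_i\bar\zeta$. Two of them are nonzero multiples of $|\pm1\rangle$. The vectors $F_z\zeta$ and $F_+\bar\zeta$ lie in the span of $|3\rangle$ and $|{-2}\rangle$, with determinant proportional to $f\ne0$. The last two are their time reverses.

Lemma 2 now gives ground states with $s>0$ that converge to H. A rotational symmetry of a state with $B_{00}\ne0$ must act with phase $\pm1$. If infinitely many of these states had a nontrivial symmetry, we could pass to powers with rotation angle at least $\pi/2$ and take a limit. The result would be a nontrivial symmetry of H with phase $\pm1$. But the nontrivial symmetries of H are fivefold rotations about $\mathbf f$, whose phases are primitive fifth roots of unity. This proves part 2 of Theorem 2.

## V. Ground States for $\gamma>0$

We now assume $\alpha,\gamma>0$. The maximum over all bivectors no longer solves the problem, and the constraint of vanishing spin-1 part must be kept.

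### A. States with a twofold axis

We call a spinor *odd* if $\zeta_2=\zeta_0=\zeta_{-2}=0$. Its nonzero pair amplitudes are

$$B_{00}=2(\zeta_3\zeta_{-3}+\zeta_1\zeta_{-1}),\qquad B_{20}=(5\zeta_3\zeta_{-3}-3\zeta_1\zeta_{-1})/\sqrt3,$$

$$B_{2,\pm2}=\sqrt{10/3}\,\zeta_{\pm3}\zeta_{\mp1}+\sqrt2\,\zeta_{\pm1}^2 .$$

Put $\delta_j=|\zeta_j|^2-|\zeta_{-j}|^2$, $r=|\zeta_1|^2+|\zeta_{-1}|^2$, and $J=\zeta_3^*\zeta_1+\zeta_{-1}^*\zeta_{-3}$. Expansion gives

$$\begin{aligned}25(1-w)&=(5\delta_3-\delta_1)^2+|\sqrt{60}\,J-4\zeta_1^*\zeta_{-1}|^2,\\ m&=(3\delta_3+\delta_1)^2,\\ s&=4|J|^2+(1-2r)^2-(\delta_3+\delta_1)^2 .\end{aligned}\tag{12}$$

Let $\varepsilon_B=\alpha/(12\alpha+16)$. Completing squares, we find

$$12(\varepsilon-\varepsilon_B)=(60+48\alpha)|\Delta|^2+(48\alpha+\nu)(r-r_0)^2+\mathcal Q(\delta_3,\delta_1),\tag{13}$$

where

$$\Delta=J-\frac{2\sqrt{15}}{15+12\alpha}\zeta_1^*\zeta_{-1},\qquad\nu=\frac{16\alpha}{5+4\alpha},\qquad r_0=\frac{15+12\alpha}{32+24\alpha},$$

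$$\mathcal Q=(5\delta_3-\delta_1)^2+12\gamma(3\delta_3+\delta_1)^2-12\alpha(\delta_3+\delta_1)^2-\nu\delta_1^2 .$$

The determinant of $\mathcal Q$ is

$$\frac{256(5+3\alpha)\,[3\gamma(1-\alpha)-2\alpha]}{5+4\alpha},$$

and its $\delta_3^2$ coefficient is positive for $\alpha\le\alpha_{BC}<1$. Hence $\mathcal Q$ is positive definite for $\alpha<\alpha_{BC}$, semidefinite at $\alpha_{BC}$, and indefinite above it.

At fixed moduli $|\zeta_m|$, the three terms of $\Delta$ have independent phases. Thus $\Delta$ can be made zero exactly when their lengths form a triangle. For $\delta_3=\delta_1=0$ and $r=r_0$, the lengths are proportional to

$$\sqrt{17+12\alpha},\qquad\sqrt{17+12\alpha},\qquad\sqrt{20/(5+4\alpha)} .$$

They form a nondegenerate triangle, so $\varepsilon_B$ is attained for every $\alpha>0$.

*Case $\alpha<\alpha_{BC}$.* This state is the minimum among odd spinors. The two orientations of the triangle are related by time reversal and a rotation. It is the B state of Ref. [7], which has energy $\varepsilon_B$ and is odd about a suitable axis.

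*Case $\alpha=\alpha_{BC}$.* The form $\mathcal Q$ vanishes on the line

$$(\delta_3,\delta_1)=\frac{z\,(1-4\alpha,\ 5+4\alpha)}{32+24\alpha}.$$

With $r=r_0$ and $\Delta=0$, Eq. (12) gives

$$s=\frac{1-2z^2/3}{(4+3\alpha)^2}.\tag{14}$$

These states all have energy $\varepsilon_B$. The family continues from $z=0$ until the triangle degenerates, where the spinor can be made real.

*Case $\alpha>\alpha_{BC}$.* The minimum lies below $\varepsilon_B$. At a minimizer the lengths cannot form a nondegenerate triangle. Otherwise we could vary the moduli freely while keeping $\Delta=0$, and the indefinite form $\mathcal Q$ would have a local minimum. Hence the three terms of $\Delta$ are collinear. If $\zeta_1\zeta_{-1}\ne0$, a rotation about the $z$ axis and a gauge transformation make the spinor real.

The same is true if at most two components are nonzero. In the remaining case, say $\zeta_1=0$, we make $\zeta_{-1}$ and $\zeta_{-3}$ real. Then $\Delta$ is real and nonzero, and stationarity with respect to $\zeta_1$ forces $\zeta_3$ to be real.

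### B. Two variational bounds

On the line $\alpha=\alpha_{BC}$, the B state has energy and singlet weight

$$\varepsilon_c=\frac{3\gamma}{84\gamma+32},\qquad s_c=\frac1{(4+3\alpha_{BC})^2}.$$

The value $z=1$ in Eq. (14) is admissible. Its three lengths are proportional to $\sqrt{9+4\alpha}$, $\sqrt{4+4\alpha}$, and $\sqrt{20/(15+12\alpha)}$. The third is smaller than the sum of the first two, and it exceeds their difference, which is at most $5/(2\sqrt{5+4\alpha})$. Using this fixed state at other values of $\alpha$ gives

$$\varepsilon_{\min}\le\varepsilon_c+\tfrac13(\alpha-\alpha_{BC})s_c .\tag{15}$$

For a second bound, take

$$(\zeta_3,\zeta_1,\zeta_{-1},\zeta_{-3})=\left(\cos\tfrac\phi2\cos\tfrac\theta2,\ \sin\tfrac\phi2\cos\tfrac\theta2,\ \cos\tfrac\phi2\sin\tfrac\theta2,\ -\sin\tfrac\phi2\sin\tfrac\theta2\right).$$

Then $s=0$ and

$$12\varepsilon=(2\cos\theta+3\cos\phi)^2+12\gamma(2\cos\theta+\cos\phi)^2+\sin^2\phi\,(\sqrt{15}\cos\theta-\sin\theta)^2 .$$

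Put $\Gamma=4\gamma/(3+4\gamma)$, and choose

$$\tan\theta=\sqrt{15}(1+\Gamma),\qquad\cos\phi=-2\cos\theta\,\frac{1+4\gamma}{3+4\gamma}.$$

This gives

$$12\varepsilon\le\frac{\Gamma(16+15\Gamma)}{16+30\Gamma+15\Gamma^2}\le\frac{16\Gamma}{16+15\Gamma}.$$

Therefore

$$\varepsilon_{\min}\le\frac{4\gamma}{93\gamma+36}<\frac43\varepsilon_c .\tag{16}$$

### C. Reduction to a twofold axis

Since $\varepsilon_B<\min(\frac1{12},\frac\alpha{16})$, Eqs. (1) and (2) show that every ground state satisfies

$$w>\tfrac{24}{25},\qquad s<\tfrac1{16},\qquad n>\tfrac4{25}.\tag{17}$$

**Lemma 3.** A ground state, regarded as a bivector, annihilates no nonzero real vector. Moreover, $\mathrm{Im}\,W\ne0$ for every choice of its overall phase.

*Proof.* Suppose that $Z$ annihilates a real vector. Then $Z$ lies in $\mathfrak{so}(4,\mathbb C)$ and splits into self-dual and anti-self-dual parts $Z_\pm$. With $z_\pm=Z_\pm\cdot Z_\pm$, we have

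$$\sqrt n=\big||Z_+|^2-|Z_-|^2\big|,\qquad\sqrt w=|z_+-z_-|,\qquad\sqrt s=|z_++z_-| .$$

Since $|z_\pm|\le|Z_\pm|^2$, it follows that

$$\sqrt s\ge\sqrt n-(1-|z_+|-|z_-|)\ge\sqrt n+\sqrt w-1>\tfrac14 .$$

This contradicts Eq. (17). If $\mathrm{Im}\,W=2S=0$, then Eq. (5) shows that $Z$ annihilates the nonzero real vector $Q$, which we have just excluded. ∎

**Lemma 4.** Every ground state has a relation.

*Proof.* Otherwise, by Lemma 2, it is a local maximum of $\mathcal F$ among all unit bivectors. Here $k<0$ and $1+a-k=1+\frac{12}{25}(\alpha+\gamma)>0$.

Use Lemma 1, with the overall phase chosen so that $z_0$ is real. Stationarity in the directions $\Lambda^2\Sigma\otimes\mathbb C$ gives $z_0[(1-k)W+kQ]=0$. Since $Q$ is real, Lemma 3 implies $z_0=0$.

By Lemma 3 again, the real and imaginary parts of $U$ and $V$ span $\Sigma$. In the form (7) we may assume $y\neq0$. Up to a factor, the only linear dependence among $U,\bar U,V,\bar V$ is then

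$$y(U+\bar U)-x(V+\bar V)=0.$$

Stationarity of Eq. (6) with respect to $U$ reads

$$\beta U-2k(U\cdot U)\bar U-(4-2k)(U\cdot\bar V)V-(4a-2k)(U\cdot V)\bar V=0$$

with a real number $\beta$. This must be a real multiple of the dependence above. Hence $U\cdot U$ is real, and $(4-2k)U\cdot\bar V$ and $(4a-2k)U\cdot V$ are real and equal. The equation for $V$ likewise shows that $V\cdot V$ is real. It follows that $U'$ and $V'$ are orthogonal to $\mathbf e$ and that Eq. (8) holds.

The vectors $U'$ and $V'$ are independent. We can therefore vary $(y_1,y_2)\to(y_1+t,y_2-t)$ for small $t$ while keeping these conditions. Along this path $\mathcal F=\Phi$, and the second derivative is $-8k>0$. This contradicts local maximality. ∎

A relation is a linear equation for the spinor, and it can be solved explicitly. In the Appendix we combine the solution with the stationarity conditions to prove the following statement.

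**Proposition.** Every ground state is odd about some axis. If $\mathbf f=0$, the axis can be chosen so that $\delta_3=\delta_1=0$.

The analysis of Sec. V A therefore determines all ground states. For $\alpha>\alpha_{BC}$, a ground state with $\mathbf f=0$ would have $\varepsilon\ge\varepsilon_B$ by Eq. (13), which is impossible. This completes the proofs of Theorems 1 and 2.

## VI. Conclusion

We have determined the mean-field ground states of a spin-3 BEC for $c_\beta<0$ without a symmetry ansatz. For $c_\gamma<0$ the problem reduces to an $SO(5)$-invariant one, in which the H and I states belong to the same orbit. For $c_\gamma>0$ the hidden symmetry imposes a linear equation on the ground state, which leads to the B and C phases and to their exact boundary.

The energies found by symmetry classification are thus the true minima in this region. The list of ground states obtained in that way is nevertheless incomplete, since the G–H boundary carries ground states without rotational symmetry.

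We have not treated $c_\beta>0$. In the C phase the energy is reduced to a minimum over three real variables, but we give no closed form for it and do not prove that the minimizer is unique.

## Appendix: Proof of the Proposition

### 1. Stationarity conditions

Let $\zeta$ be a ground state for $\alpha,\gamma>0$, and put $\kappa=3(1-k)>3$. By Eq. (17), $\zeta'$ and $\zeta''$ are independent. For any basis $u,v$ of their span, write $(\zeta',\zeta'')=(u,v)T$ and

$$g=TT^{\mathsf T}=\begin{pmatrix}g_1&g_0\\g_0&g_2\end{pmatrix}.$$

In this Appendix, $P$, $S$, and $R$ denote the $3\times3$ matrices $M_0(u,u)$, $M_0(u,v)$, and $M_0(v,v)$. Then

$$\hat Q\equiv M_0(\zeta,\bar\zeta)=g_1P+2g_0S+g_2R.$$

Equations (1), (2), and (4) give

$$\varepsilon=\tfrac5{12}-\tfrac{25}2|\hat Q|^2+\tfrac{5\kappa}{36}m+(\alpha+\tfrac53)s .\tag{A1}$$

Take $\mathbf f$ along $z$, and put $\mu=\langle v,L_zu\rangle/6$, so that $m=144\mu^2\det g$. Write $(u\cdot\hat Q)_i=u_{ijk}\hat Q_{jk}$, and define

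$$(Du)_{ijk}=\hat Q_{ia}u_{ajk}-\tfrac25\delta_{ij}(u\cdot\hat Q)_k+\text{cyclic permutations of }ijk .$$

Then $\langle v,Du\rangle=3\,\mathrm{Tr}(\hat QS)$, and $D=-\frac15\hat Q_{ij}F_iF_j$ by Eq. (4). Varying Eq. (A1) gives

$$Du\equiv-\tfrac{2\kappa\mu}5L_z(g_0u+g_2v),\qquad Dv\equiv\tfrac{2\kappa\mu}5L_z(g_1u+g_0v),\tag{A2}$$

modulo linear combinations of $u$ and $v$. These equations are homogeneous, so we need not normalize $\zeta$.

If $\zeta'\perp\zeta''$ and $(u,v)$ are multiples of $(\zeta',\zeta'')$, the omitted terms are $\Lambda_1u$ and $\Lambda_2v$, where

$$\Lambda_{1,2}=\tfrac6{25}\left[(\tfrac5{12}-\varepsilon)N\pm(\alpha+\tfrac53)B\right].\tag{A3}$$

Here $N=|\zeta|^2$, $B=|\zeta'|^2-|\zeta''|^2$, and $s=B^2/N^2$.

### 2. Vanishing magnetization

Suppose that $\mathbf f=0$, and take $(u,v)=(\zeta',\zeta'')$ with $u\perp v$. Both are eigenvectors of $D$. Since $\langle v,L_iu\rangle=0$, we have $\langle v,[D,L_i]u\rangle=0$, and hence $[\hat Q,S]=0$. Also $\hat Q\ne0$ by Eq. (17).

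Suppose first that $\hat Q$ has distinct eigenvalues. The twofold rotations about its principal axes generate a group $D_2$. On each eigenspace of one such rotation, $D$ is tridiagonal with nonzero off-diagonal entries, so its spectrum there is simple. Any two characters of $D_2$ agree on one of the three rotations. Hence $D$ has simple spectrum, and $u$ and $v$ have definite characters.

The matrix $S$ is diagonal, and it is nonzero by Lemma 3. The two characters are therefore equal. The trivial character occurs only once in spin 3, so the common character is nontrivial. Thus $\zeta$ is odd about one principal axis and is an eigenvector of a perpendicular twofold rotation. This gives $\delta_3=\delta_1=0$.

Suppose next that $\hat Q$ is uniaxial about $z$. Then $u$ and $v$ have definite values of $|F_z|$. Equal or adjacent values give $\mathbf f\neq0$. For the pairs $\{0,3\}$ and $\{1,3\}$, the value of $\mathcal N_{zz}-4$ is $\frac12\pm\frac92\sqrt s$ and $1\pm4\sqrt s$, respectively. Equation (17) makes these smaller than 2 in modulus, whereas it also requires $|\mathcal N_{zz}-4|=5\sqrt n>2$. For the remaining pair $\{0,2\}$, a rotation about $z$ gives $u$ and $v$ the same nontrivial character, and we conclude as before.

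From now on $\mathbf f\ne0$. We use the relation given by $\xi$ if $\xi\neq0$, and any relation from Lemma 4 if $\xi=0$. Pairing Eq. (10) with $\zeta'$ and $\zeta''$ shows that $\mathbf a$ and $\mathbf b$ are perpendicular to $\mathbf f$.

### 3. Linearly dependent $\mathbf a$ and $\mathbf b$

We can choose the axes and the basis so that $L_xu=0$ and $v\perp u$. The nonzero components of $u$ are then $u_{xxx}=-2$ and $u_{xyy}=u_{xzz}=1$. Orthogonality and $f_y=0$ give $v_{xxx}=v_{xxz}=0$. We write

$$v_{xyy}=-v_{xzz}=j,\quad v_{xyz}=t,\quad v_{xxy}=4r,\quad v_{yyy}=e-3r,\quad v_{yyz}=-v_{zzz}=t' .$$

Then $\mu=-10r\ne0$.

Consider the first equation in (A2). Its components $yyy-3yzz$ and $3yyz-zzz$ show that $(j,t)$ is a real multiple of $(e,t')$. Hence

$$\hat Q_{xz}=g_2[6rt+2(jt'-te)]=6g_2rt.$$

The $zxx$ component now gives $(5\kappa-3)rt=0$, so $t=0$. Then $\hat Q_{yz}=-4g_2rt'$, and the $xyz$ component gives $(\kappa-2)rt'=0$, so $t'=0$. Thus $\zeta$ is odd about $z$.

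### 4. Linearly independent $\mathbf a$ and $\mathbf b$

We choose the basis so that the relation is $L_xu+L_yv=0$ and $\det g=1$. A simultaneous rotation of the axes $(x,y)$ and of the pair $(u,v)$ preserves these conditions, and we use it to set $v_{zzz}=0$. The general solution is then

$$\begin{gathered}u_{zxx}=2t,\quad u_{xyy}=p,\quad u_{xzz}=p+e,\quad u_{yxx}=j,\quad u_{yzz}=l,\\ v_{xyz}=t,\quad v_{yxx}=\tfrac{\rho-e}2,\quad v_{yzz}=\tfrac{\rho+e}2,\quad v_{xyy}=-j-3l,\quad v_{xzz}=l,\end{gathered}$$

with $u_{zyy}=u_{xyz}=v_{zxx}=v_{zyy}=0$. Tracelessness fixes the other components. If $t=0$, the spinor is odd. We assume $t\ne0$ and derive a contradiction.

Put $c=j+2l$, $d=j-l$, and $Y=e^2+4t^2$. Direct contraction gives

$$2\mu=Y-\tfrac52p(\rho-e)-4(j^2+3jl+l^2)$$

and the following matrix elements.

| $M$ | $M_{xx}-M_{zz}$ | $M_{yy}-M_{zz}$ | $M_{xy}$ | $(M_{xz},M_{yz})/2t$ |
|---|---|---|---|---|
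| $P$ | $4p^2+2pe+2(j^2-l^2)$ | $2j(j+l)-4pe-2Y$ | $-ed-pj$ | $(-p,d)$ |
| $S$ | $-p(3j+8l)+\rho d-2ec$ | $-2p(j+4l)+\frac{\rho(3j+l)-e(j+5l)}2$ | $\mu+p(\rho-e)+2c(j+l)$ | $(c,p)$ |
| $R$ | $2c(j+3l)-2\rho e$ | $\rho(\rho-e)+2c(j+4l)$ | $\frac{\rho(j+3l)+e(j+5l)}2$ | $(\rho,-c)$ |

Let $K_P$, $K_S$, and $K_R$ be the $(xz,yz)$ entries of $[P,S]$, $\frac12[P,R]$, and $[S,R]$, divided by $2t$. The table gives

$$K_P=(-d\mu,\,-3p\mu-\varphi),\qquad K_S=(\tfrac12\varphi,\,2c\mu+\tfrac12\psi),\qquad K_R=(-c\mu-\psi,\,\rho\mu).$$

Here, with $e'=e+\frac53\rho$,

$$\varphi=4p^2\rho+3pc^2+\tfrac23\rho cd+\tfrac12e'd^2,\qquad\psi=4c^3-d\rho^2+\tfrac{16}3p\rho c-\tfrac12e'pd .\tag{A4}$$

We now pair Eq. (A2) with $L_iu$ and $L_iv$ for $i=x,y$. The omitted terms drop out because $\mathbf f\parallel z$. We use

$$\langle L_iu,Dv\rangle+\langle L_iv,Du\rangle=3\,\mathrm{Tr}([\hat Q,X_i]S),\qquad\langle L_iu,L_zv\rangle=-15S_{iz},$$

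and their analogs for $P$ and $R$. For $M=P,S,R$, define the two-vector

$$\mathbf y_M=K_M-\kappa\mu\,\frac{(-M_{yz},M_{xz})}{2t}.$$

The resulting equations are

$$g_0\mathbf y_P+g_2\mathbf y_S=0,\qquad g_1\mathbf y_S+g_0\mathbf y_R=0,\qquad g_1\mathbf y_P=g_2\mathbf y_R .$$

Thus $(\mathbf y_P,\mathbf y_S,\mathbf y_R)=(g_2,-g_0,g_1)\mathbf y$ for some two-vector $\mathbf y$. Writing $\mathbf y=3(\kappa-1)\mu(\beta_2,-\beta_1)$, we obtain

$$d=3g_2\beta_2,\quad\rho=3g_1\beta_1,\quad p=-g_2\beta_1-2g_0\beta_2,\quad c=-g_1\beta_2-2g_0\beta_1,\tag{A5}$$

$$\varphi=\mu[(\kappa-3)p+3(\kappa-1)g_2\beta_1],\qquad\psi=-\mu[(\kappa+1)c+3(\kappa-1)g_1\beta_2].\tag{A6}$$

Let $\Omega=g_2\beta_1^2-2g_0\beta_1\beta_2+g_1\beta_2^2$. Equation (A5) and $\det g=1$ give

$$\begin{aligned}b_1&\equiv p^2+cd=g_2\Omega-4\beta_2^2,\\ b_2&\equiv c^2+p\rho=g_1\Omega-4\beta_1^2,\\ b_0&\equiv\rho d-pc=8\beta_1\beta_2-2g_0\Omega .\end{aligned}$$

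By Eq. (A4), $p\varphi+d\psi=4b_1b_2-b_0^2=-12\Omega^2$. Evaluating the same combination with Eq. (A6) yields

$$-12\Omega^2=-2\kappa\mu g_2\Omega+4(3-\kappa)\mu\beta_2^2 .\tag{A7}$$

One more equation follows from our choice of relation. For a spin-1 bivector $\mathbf a$, Schur's lemma makes $\hat Q\cdot\mathrm{Pf}(\mathbf a,u)$ a constant multiple of $\mathbf a\cdot(u\cdot\hat Q)$. The constant is nonzero: $F_z$ corresponds to $2e_1\wedge e_2+e_3\wedge e_4$, the state $|0\rangle$ corresponds to $e_1\wedge e_2-2e_3\wedge e_4$, and their wedge product does not vanish.

The part of $\mathcal F$ that does not involve $s$ is proportional to $|\hat Q|^2-\frac{4\kappa}3(P\cdot R-|S|^2)$. Up to a common factor, the spin-1 parts of its gradients with respect to $u$ and $v$ are therefore

$$(g_1u+g_0v)\cdot\hat Q-\tfrac{2\kappa}3(u\cdot R-v\cdot S),\qquad(g_0u+g_2v)\cdot\hat Q-\tfrac{2\kappa}3(v\cdot P-u\cdot S).$$

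By the choice of relation, these vectors point along $x$ and $y$ or vanish. In either case their $z$ components are zero. The table gives

$$\begin{gathered}(u\cdot P)_z=4tb_1,\qquad(u\cdot R)_z=4tb_2,\\(u\cdot S)_z=(v\cdot P)_z=2tb_0,\qquad(v\cdot S)_z=2t(\mu+2b_2).\end{gathered}$$

Hence $(u\cdot\hat Q)_z=-8t\Omega$. Eliminating $(v\cdot\hat Q)_z$ between the two conditions gives $\kappa\mu g_2=6\Omega$.

Since $\kappa\ne3$, Eq. (A7) now forces $\beta_2=0$. Then $d=0$ and $\kappa\mu=6\beta_1^2\neq0$. Equations (A4) and (A6) give

$$\psi=-16\beta_1^2c=-(\kappa+1)\mu c,$$

that is, $(5\kappa-3)c=0$. Hence $c=0$, and so $g_0=j=l=0$.

### 5. Exclusion of the remaining family

Put $\sigma=g_1/g_2>0$ and $\tau=6/\kappa\in(0,2)$, so that $\gamma=5(2-\tau)/(12\tau)$. After rescaling, we have

$$\zeta=\sqrt\sigma\,u+iv,\qquad p=1,\qquad\rho=-3\sigma,\qquad\mu=\tau\sigma,$$

and $u\perp v$. The table gives $\hat Q_{xy}=\hat Q_{yz}=0$ and

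$$\hat Q_{xz}=-8\sigma t,\qquad\hat Q_{xx}-\hat Q_{zz}=4\sigma(1+2e),\qquad\hat Q_{yy}-\hat Q_{zz}=4\sigma(6\sigma+e-\mu).$$

We use the component $zzz-3zyy$ of the first equation in (A2), and the components $xyz$ and $yyy-3yxx$ of the second. They give, in this order,

$$\Lambda_1=4\sigma(\mu+\tfrac45-6\sigma),\qquad\Lambda_2=\tfrac{96}5\sigma^2,\qquad e=\mu(1-\sigma)-5\sigma .$$

It follows that

$$Y=5\sigma+\tfrac12\mu(5\sigma-1),\qquad|u|^2=10+8\mu-30\sigma,\qquad|v|^2=\tfrac12(45\sigma^2+3Y).$$

For $\sigma\ge1$ we would have $e^2\ge25\sigma^2>Y$, which contradicts $Y=e^2+4t^2$. Hence $\sigma<1$. Define

$$\tilde N=\frac{4N}\sigma=70-3\tau-(30-47\tau)\sigma,\qquad\tilde B=\frac{4B}\sigma=10+3\tau-(210-17\tau)\sigma .$$

Equation (A3) becomes

$$\varepsilon\tilde N=\tfrac54(2-\tau)(1+11\sigma),\qquad\alpha\tilde B=5(2-\tau)(1-\sigma).$$

In particular, $\tilde B>0$ and $\sqrt s=\tilde B/\tilde N$. At $\sigma=0$ these expressions reduce to $\varepsilon_c$, $\alpha_{BC}$, and $\sqrt{s_c}$. Subtracting those values, we find

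$$(\varepsilon-\varepsilon_c)(70-3\tau)\tilde N=(\alpha-\alpha_{BC})(10+3\tau)\tilde B=100(2-\tau)(10-\tau)\sigma>0 .$$

With $\chi=\sqrt{s/s_c}$, the energy can therefore be written in two ways:

$$\varepsilon=\varepsilon_c+(\alpha-\alpha_{BC})s_c\chi,\tag{A8}$$

$$\frac{\varepsilon}{\varepsilon_c}=1+\frac{5(10-\tau)(10+3\tau)}{6(150-15\tau+2\tau^2)}\,(1-\chi).\tag{A9}$$

The coefficient of $1-\chi$ exceeds $\frac12$, because $50+145\tau-21\tau^2>0$ for $0<\tau<2$.

If $\chi>\frac13$, Eq. (A8) contradicts the bound (15), since $\alpha>\alpha_{BC}$. If $\chi\le\frac13$, Eq. (A9) gives $\varepsilon>\frac43\varepsilon_c$, which contradicts the bound (16). Hence $t=0$, and the Proposition is proved. ∎
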